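\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfe}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Coordination Games on Open Chains of Cycles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In a coordination game on a directed graph each node picks a colour
  from its own list and earns one unit for every in-neighbour with the
  same colour. Apt, Simon and Wojtczak proved that on an open chain of
  $m$ cycles, each with $v$ nodes, a Nash equilibrium can be reached
  from any joint strategy in at most $3vm^3$ improvement steps.

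  We give a short, self-contained proof, with the bound $3vm^2$. It
  treats the chain as a rooted tree with back edges and works for a
  larger class of graphs. The bound for reaching a strong equilibrium
  drops from $4vm^4$ to $4vm^3$.

  Finally, a game with nine nodes and three colours refutes the
  conjecture of the same authors that indegree at most two suffices for
  an equilibrium to be always reachable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background}

One way to look for a pure Nash equilibrium is to let the players
improve their payoffs one at a time. In the potential games of
\cite{MS96} this succeeds whatever the order of the players. In
\emph{weakly acyclic} games \cite{You93} we only know that from each
starting point some order succeeds. One then wants an order that is
easy to describe and succeeds quickly.

This paper concerns coordination games on directed graphs, introduced in
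\cite{ASW16} and studied at length in \cite{ASW22}. Such a game may have
no Nash equilibrium, and even on a directed cycle a badly chosen
sequence of improvements can go on forever. Positive results therefore
depend both on the graph and on the order of the moves.

\subsection{Motivation}

The central result of \cite{ASW22} is Theorem~15.\footnote{Numbered
  statements of \cite{ASW22} are cited from the arXiv version.} It says
that on an open chain of $m$ cycles with $v$ nodes each, every joint
strategy is the start of a finite improvement path of length at most
$3vm^3$. The results of that paper on strong equilibria in chains, and
on computing equilibria in chains, all rest on it.

Its proof repairs one cycle at a time, using two earlier theorems about
cycles with bonuses. A repair can disturb both adjacent cycles. To
control this, the proof distinguishes ten update scenarios and five
grades of cycles, tabulates the possible changes of the grades, and
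checks a four-component progress measure against the tables. Our aim is
a proof that needs none of this.

\subsection{Related work}

Coordination games on undirected graphs, which always have Nash
equilibria, are studied in \cite{AKRSS17}. For directed graphs,
\cite{ASW16} deals with acyclic graphs, simple cycles and games with two
colours. Open chains first appear in \cite{SW16}, where the bound
$\mathcal{O}(vm^2)$ is stated. The argument there also composes
improvement paths for cycles with bonuses, and tracks them by a
two-component measure. The later paper \cite{ASW22} uses the longer
analysis described above and states the bound $3vm^3$. We know of no
other proofs.

We reuse several ideas, and prove everything that we use. Visiting the
nodes in the direction of the edges goes back to \cite{ASW16}.
Lemma~\ref{lem:stable} is essentially Lemma~10 of \cite{ASW22}. Our
locked nodes are an adaptation of the break points of \cite{SW16} and
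the guard of \cite{ASW22}. The step from Nash to strong equilibria
follows \cite{SW16} and Lemmas~17 and~22 of \cite{ASW22}. The view of a
graph as a tree with back edges, and the name \emph{palm tree}, are due
to Tarjan \cite{Tar72}. The game in Section~\ref{sec:indegree} was
suggested by rings of Muller C-elements \cite{MB59}, and its token is
encoded as in Herman's ring \cite{Her90}.

\subsection{Our contributions}

We delete one edge from each cycle of the chain. What remains is a rooted
tree, and each deleted edge leads from a node to one of its ancestors.
We update the nodes in sweeps that follow the tree, letting a node copy
its parent whenever it has a choice. Every sweep but the first can be
charged to a deleted edge, and each such edge is charged at most twice.
So $2m+1$ sweeps suffice.

The argument applies to every tree with back edges in which no two back
edges enter the same node. Table~\ref{tab:summary} shows what it gives
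for chains. The results of \cite{ASW22} on weights, bonuses, two colours
and NP-completeness are independent of the theorem on chains, and we do
not revisit them.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
 & improvement path & c-improvement path \\
\midrule
stated in \cite{SW16} & $\mathcal{O}(vm^2)$ & $\mathcal{O}(vm^3)$ \\
\cite{ASW22} & $3vm^3$ & $4vm^4$ \\
this paper & $3vm^2$ [Thm.~\ref{thm:chain}] & $4vm^3$ [Cor.~\ref{cor:strong}] \\
\bottomrule
\end{tabular}
\caption{Upper bounds for an open chain of $m$ cycles with $v$ nodes each.}
\label{tab:summary}
\end{table}

We also show that Conjecture~1 of \cite{ASW22} is false. It asserts that
a strong equilibrium is always reachable when all indegrees are at most
two.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the terminology. The proof of the main
theorem takes up Sections~\ref{sec:palm} and~\ref{sec:chains}.
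Section~\ref{sec:strong} treats strong equilibria,
Section~\ref{sec:indegree} contains the counterexample, and
Section~\ref{sec:conclusions} lists two questions.

\section{Preliminaries}
\label{sec:prelim}

Let $G$ be a directed graph on $n$ nodes, with no self loops and no
parallel edges. If $j \to i$ is an edge, then $j$ is a \bfe{neighbour}
of $i$. Each node $i$ has a finite non-empty set $C(i)$ of
\bfe{available colours}. A \bfe{joint strategy} $s$ gives each node $i$
a colour $s_i \in C(i)$. In the \bfe{coordination game} on $G$ the
payoff $p_i(s)$ of node $i$ is the number of its neighbours $j$ with
$s_j = s_i$. As in Theorem~15 of \cite{ASW22}, there are no weights or
bonuses.

Passing from $s$ to $s' \neq s$ is a \bfe{profitable deviation} of the
coalition $K = \{i \mid s_i \neq s'_i\}$ if $p_i(s') > p_i(s)$ for all
$i \in K$. We say that the members of $K$ \bfe{move}. A node is
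\bfe{stable} if it has no profitable deviation on its own. This depends
only on its colour and the colours of its neighbours. A joint strategy
is a \bfe{Nash equilibrium} if all nodes are stable, and a \bfe{strong
  equilibrium} if no coalition has a profitable deviation.

A \bfe{c-improvement path} is a maximal sequence of profitable
deviations. An \bfe{improvement path} is a maximal sequence of
profitable deviations of single nodes. If finite, they end in a strong
equilibrium and a Nash equilibrium, respectively. A game \bfe{ensures}
(c-)improvement paths of length $\leq X$ if from every joint strategy
there is such a path with at most $X$ deviations. It is
\bfe{(c-)weakly acyclic} if this holds for some $X$.

\begin{lemma}
\label{lem:stable}
A node with at most two neighbours is unstable if and only if no
neighbour has its colour and the colour of some neighbour is available
to it. In that case switching to any such colour is profitable.
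\end{lemma}

\begin{proof}
  If a neighbour has the colour of the node, then the payoff is at least
  $1$, and any other colour is held by at most one neighbour. Otherwise
  the payoff is $0$, and an available colour yields more exactly when a
  neighbour holds it.
\end{proof}

\section{Trees with back edges}
\label{sec:palm}

We call a directed graph on the nodes $1, \ldots, n$ a \bfe{sparse palm
  tree} if the following two conditions hold.
\begin{itemize}
\item Each node $i > 1$ has exactly one neighbour smaller than $i$, its
  \bfe{parent}. This defines a tree with root $1$. We write $D(i)$ for
  the set consisting of $i$ and its descendants in this tree.
\item Each node $i$ has at most one neighbour larger than $i$, its
  \bfe{back neighbour}, and this neighbour belongs to $D(i)$. The edge
  from it to $i$ is a \bfe{back edge}.
\end{itemize}
Thus every node has at most two neighbours, $i$ is the smallest element
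of $D(i)$, and
\begin{equation}
\label{eq:closed}
\text{all neighbours of a proper descendant of $i$ belong to $D(i)$.}
\end{equation}

Fix a coordination game on a sparse palm tree with $k$ back edges. A
node $i$ is \bfe{locked} if it has a back neighbour, the two have the
same colour, and all proper descendants of $i$ are stable. At most $k$
nodes can be locked.

\begin{lemma}
\label{lem:lock}
Along an improvement path a locked node stays locked and never moves.
\end{lemma}

\begin{proof}
  If $i$ is locked, then it is stable by Lemma~\ref{lem:stable}. So the
  next node to move lies outside $D(i)$. After its move, $i$ still has
  the colour of its back neighbour, and by (\ref{eq:closed}) the proper
  descendants of $i$ are still stable.
\end{proof}

A \bfe{sweep from $u$} visits the nodes $u, u+1, \ldots, n$ in this
order. A node that is stable when visited keeps its colour. An unstable
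node takes the colour of its parent if it has a parent and that colour
is available to it; this is a \bfe{forward move}. Otherwise it takes the
colour of its back neighbour; this is a \bfe{back move}. By
Lemma~\ref{lem:stable} the prescribed move is always possible and
profitable. Algorithm~\ref{alg:sweep} builds the improvement path.

\begin{algorithm}
\caption{\label{alg:sweep}}
\KwIn{A coordination game on a sparse palm tree and a joint strategy.}
\KwOut{An improvement path from this joint strategy.}
sweep from node $1$\;
\While{some node is unstable}{
  sweep from the largest unstable node\;
}
\end{algorithm}

We call the sweep in line~1 the \bfe{initial sweep} and those in line~3
\bfe{repair sweeps}. Each repair sweep begins with a move.

\begin{example}
  Take the path $1 \to 2 \to 3 \to 4 \to 5$ with the back edges
  $3 \to 1$ and $5 \to 3$. This is a chain of two triangles. Let the
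  sets of available colours be $\{a,b\}$, $\{b\}$, $\{b,c\}$, $\{d\}$
  and $\{c,d\}$. From $(a,b,c,d,c)$ the algorithm produces
  \[
    (a,b,c,d,\underline{c}) \to (a,b,\underline{c},d,d) \to
    (\underline{a},b,b,d,d) \to (b,b,b,d,d),
  \]
  where the colour about to change is underlined. The first move
  belongs to the initial sweep. One repair sweep then begins with a
  forward move of node $3$. Another begins with a back move of node $1$
  and locks it. \qed
\end{example}

Starting at the largest unstable node has the following effect.

\begin{lemma}
\label{lem:below}
When a repair sweep arrives at a node $i$, all proper descendants of $i$
are stable.
\end{lemma}

\begin{proof}
  They are larger than the first node of the sweep, so they were stable
  when it began. By (\ref{eq:closed}) they and their neighbours lie in
  $D(i)$, and the sweep has not yet visited any node of $D(i)$.
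\end{proof}

The next two lemmas bound the number of repair sweeps.

\begin{lemma}
\label{lem:back}
A repair sweep that contains a back move increases the number of locked
nodes.
\end{lemma}

\begin{proof}
  Let $w$ be the last node to make a back move in the sweep, and let $c$
  be its new colour. By Lemma~\ref{lem:lock} no lock is ever lost and
  $w$ was not locked before. We show that $w$ is locked after the sweep.

  Suppose that a proper descendant $j$ of $w$ moves in the sweep. By
  Lemma~\ref{lem:below} it was stable when the sweep arrived at $w$. Its
  back neighbour, if any, is visited after $j$, so $j$ can have become
  unstable only through a move of its parent. By the choice of $w$, the
  move of $j$ is a forward move. Induction along the tree gives:
  \begin{equation}
  \label{eq:wave}
  \text{if $j \in D(w)$ moves, then all nodes on the tree path from $w$
    to $j$ move to $c$.}
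  \end{equation}
  In particular the back neighbour of $w$, which had colour $c$ when $w$
  moved, has colour $c$ after the sweep.

  Now let $j$ be any proper descendant of $w$. If $j$ moved, then it
  ends with the colour of its parent, so it is stable. If $j$ did not
  move, then it was stable when visited. Its parent had already been
  visited, and by (\ref{eq:wave}) no descendant of $j$ moved. So the
  neighbours of $j$ have kept their colours since that visit, and $j$ is
  still stable.
\end{proof}

\begin{lemma}
\label{lem:forward}
If a repair sweep begins with a forward move of $u$, then $u$ has a back
neighbour and no earlier repair sweep visited $u$.
\end{lemma}

\begin{proof}
  Consider the last visit to $u$ before this sweep. There is one,
  because the initial sweep visits all nodes. A sweep that visits the
  parent of $u$ goes on to visit $u$, so neither of the two has changed
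  colour since then. Hence, just after that visit, the colour of the
  parent was available to $u$ and differed from the colour of $u$.

  Had $u$ been unstable at that visit, it would have taken this colour.
  So it was stable, and by Lemma~\ref{lem:stable} it had the colour of a
  neighbour, which can only be its back neighbour. If the visit belonged
  to a repair sweep, then $u$ was locked by Lemma~\ref{lem:below} and
  could never move again. So the visit belonged to the initial sweep.
\end{proof}

\begin{theorem}
\label{thm:palm}
Coordination games on a sparse palm tree with $n$ nodes and $k$ back
edges ensure improvement paths of length $\leq (2k+1)n$.
\end{theorem}

\begin{proof}
  At most $k$ repair sweeps begin with a back move, by
  Lemma~\ref{lem:back}. At most $k$ begin with a forward move, by
  Lemma~\ref{lem:forward}. So Algorithm~\ref{alg:sweep} stops after at
  most $2k+1$ sweeps, each with at most $n$ moves. When it stops, all
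  nodes are stable.
\end{proof}

\section{Open chains of simple cycles}
\label{sec:chains}

Let $m \geq 2$ and $v \geq 3$. For $j \in \{1, \ldots, m\}$ take a cycle
\[
  \mathcal{C}_j: \quad [j,1] \to [j,2] \to \cdots \to [j,v] \to [j,1].
\]
An \bfe{open chain of cycles} is obtained by identifying, for each
$j < m$, the node $[j,1]$ with one of the nodes
$[j+1,2], \ldots, [j+1,v]$. The identified nodes are called \bfe{link
  nodes}. The chain has $n = (v-1)m+1 \leq vm$ nodes.

The following theorem contains Theorem~15 of \cite{ASW22}.

\begin{theorem}
\label{thm:chain}
Coordination games on an open chain of $m$ cycles with $v$ nodes each
ensure improvement paths of length $\leq (2m+1)n \leq 3vm^2$.
\end{theorem}

\begin{proof}
  Every node other than $[m,1]$ can be written in exactly one way as
  $[j,r]$ with $r \geq 2$. Number the nodes in the order
  \[
    [m,1], \quad [m,2], \ldots, [m,v], \quad [m-1,2], \ldots, [m-1,v],
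    \quad \ldots, \quad [1,2], \ldots, [1,v].
  \]
  For $r \geq 2$ the only smaller neighbour of $[j,r]$ is $[j,r-1]$. The
  remaining edges are the $m$ edges $[j,v] \to [j,1]$. They enter
  distinct nodes, and $[j,v]$ is a descendant of $[j,1]$. So the chain
  is a sparse palm tree with $m$ back edges, and Theorem~\ref{thm:palm}
  applies.
\end{proof}

The same numbering gives the bound $(2m+1)n$ when the cycles have
different lengths. The path is also easy to compute. If availability of
a colour can be tested in constant time, then each sweep, and each
search for the largest unstable node, takes time $\mathcal{O}(n)$. Given
the numbering, the total time is $\mathcal{O}(mn)$.

\section{Strong equilibria}
\label{sec:strong}

We now insert Theorem~\ref{thm:palm} into the argument by which
\cite{SW16,ASW22} pass to coalitions.

\begin{theorem}
\label{thm:strong}
Consider a sparse palm tree with $n$ nodes and $k$ back edges in which
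every directed cycle contains a node of indegree one. Coordination games
on it ensure c-improvement paths of length $\leq (k+1)(2k+1)n + k$.
\end{theorem}

\begin{proof}
  Use Theorem~\ref{thm:palm} to reach a Nash equilibrium. If it is not a
  strong equilibrium, perform one profitable deviation of a coalition,
  and repeat. It suffices to show that there are at most $k$ of these
  coalitional steps.

  Let such a step lead from the Nash equilibrium $s$ to $s'$, with
  coalition $K$. Each $i \in K$ has a neighbour $j \in K$ with
  $s'_j = s'_i$. Otherwise every neighbour of $i$ with colour $s'_i$ in
  $s'$ already had it in $s$, and $i$ could have profited alone. By
  following such neighbours we find a directed cycle within $K$ that is
  unicoloured in $s'$.

  No node of a unicoloured cycle can move in a profitable deviation.
  Indeed, its payoff would have to rise from $1$ to $2$. So it would
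  have indegree two, and its predecessor on the cycle would have to
  move as well. Going round the cycle, all its nodes would have indegree
  two, contrary to the assumption.

  Hence the cycles found in different coalitional steps are disjoint.
  Each contains a back edge, since the numbers of the nodes cannot
  increase all the way round a cycle. So there are at most $k$ of them.
\end{proof}

This yields Theorem~23 of \cite{ASW22}, with $4vm^3$ in place of $4vm^4$.

\begin{corollary}
\label{cor:strong}
Coordination games on an open chain of $m$ cycles with $v$ nodes each
ensure c-improvement paths of length $\leq 4vm^3$.
\end{corollary}

\begin{proof}
  Link nodes are cut vertices, so the only simple cycles are
  $\mathcal{C}_1, \ldots, \mathcal{C}_m$. Each has at least three nodes,
  of which at most two are link nodes, and the others have indegree one.
  So Theorem~\ref{thm:strong} applies with $k=m$. For $m \geq 2$ its
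  bound is at most $(2m^2+3m+2)vm \leq 4vm^3$.
\end{proof}

\section{Graphs of indegree two}
\label{sec:indegree}

Lemma~\ref{lem:stable} holds in every graph with indegrees at most two,
so one may hope to dispense with the tree. Conjecture~1 of \cite{ASW22}
states that all coordination games on such graphs are c-weakly acyclic.
This is not so.

\begin{theorem}
\label{thm:counter}
There is a coordination game with three colours and nine nodes, all of
indegree two, that is neither weakly acyclic nor c-weakly acyclic.
\end{theorem}

\begin{proof}
  The nodes are the integers modulo $9$ and the colours are the integers
  modulo $3$. Node $i$ has the neighbours $i-1$ and $i+4$, and
  $C(i) = \{i+1, i+2\}$. Encode a joint strategy by bits
  $b_i \in \{0,1\}$, where $s_i = i+1+b_i$. The two neighbours of $i$
  then have the colours $i+b_{i-1}$ and $i+2+b_{i+4}$, so
  \begin{equation}
  \label{eq:bits}
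    p_i =
    \begin{cases}
      b_{i-1} & \text{if } b_i = 0, \\
      1-b_{i+4} & \text{if } b_i = 1.
    \end{cases}
  \end{equation}
  In particular no payoff exceeds $1$.

  Say that node $i$ holds a \emph{token} if $b_i = b_{i-1}$. Let $X$ be
  the set of joint strategies with exactly one token. It is non-empty,
  since it contains $b = (0,1,0,1,0,1,0,1,0)$. Take an element of $X$,
  with the token at $d$. The bits $b_d, b_{d+1}, \ldots, b_{d+8}$
  alternate, so $b_{d-1} = b_d = b_{d+4}$. By (\ref{eq:bits}) node $d$
  has payoff $0$ and would get $1$ by switching. So $X$ contains no Nash
  equilibrium.

  Now let a coalition $K$ profitably deviate from this joint strategy.
  A node other than $d$ with bit $0$ already has payoff $1$, so it is
  not in $K$. Hence each $i \in K \setminus \{d\}$ has $b_i = 1$ and
  $b_{i-1} = 0$. Its new payoff is the new bit of $i-1$, so
  $i-1 \in K$. As $b_{i-1} = 0$, this forces $i-1 = d$. Therefore $K$ is
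  $\{d\}$ or $\{d, d+1\}$. After the deviation the only token is at
  $d+1$ or $d+2$, respectively.

  So no sequence of profitable deviations leaves $X$, and every
  improvement or c-improvement path that starts in $X$ is infinite.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The theorem on open chains depends on one feature of the graph: a
subtree is influenced from outside only through its root, and a root
that agrees with its back neighbour ignores this influence.
Theorem~\ref{thm:counter} shows that the bound on the indegree cannot
take the place of this feature.

We leave two questions. Do open chains ensure improvement paths of
length $\mathcal{O}(n)$? And can the sweeps be adapted to the weighted
chains of \cite{SW16}, where Lemma~\ref{lem:stable} no longer holds?

\end{document}
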